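# Maximum Exposure for Pseudodisks: An Approximation Scheme and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the max-exposure problem we are given $m$ points and $n$ ranges in the plane, and we delete $k$ ranges so as to leave as many points as possible uncovered. Kumar, Sintos and Suri gave a polynomial-time approximation scheme (PTAS) for translates of one rectangle, and asked whether axis-aligned squares admit a constant-factor approximation. We give a PTAS for arbitrary pseudodisks, including squares and disks of all sizes. It deletes at most $k$ ranges, runs in $m^{O(1/\epsilon^2)}n^{O(1)}$ time, and extends to weighted points and ranges. We also show that, unless $\mathsf{FPT}=\mathsf{W}[1]$, no such scheme runs in $f(\epsilon)(mn)^{O(1)}$ time, even for unit squares. Under the same assumption, the unit-square problem therefore has no polynomial-time exact algorithm.

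## 1 Introduction

Consider a range space $(P,\mathcal R)$ with $m$ points and $n$ ranges. A point becomes *exposed* once every range containing it has been deleted. The *max-exposure* problem asks for $k$ ranges whose deletion exposes the most points, and we write $m^*$ for the optimal number. When the ranges are the coverage areas of sensors, $m^*$ measures the worst damage that $k$ failures can do.

The problem was introduced by Kumar, Sintos and Suri [10]. They showed that it is NP-hard, and conditionally hard to approximate, for translates of two rectangles. Their main result is a PTAS for unit squares, or equivalently for translates of one rectangle. In $k(mn)^{O(1/\epsilon^2)}$ time, it exposes $m^*$ points with $(1+\epsilon)k$ deletions, or $(1-\epsilon)m^*$ points with $k$ deletions. For squares of arbitrary sizes they obtained a bicriteria $O(\sqrt k)$-approximation, and for pseudodisks of ply $\rho$ an $O(\rho^2)$-approximation.

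They left open whether squares admit a constant-factor approximation, and whether the unit-square case can be solved in polynomial time. We answer both questions.

- For **arbitrary pseudodisks**, with no restriction on size, fatness or ply, we obtain both guarantees of [10] in deterministic $m^{O(1/\epsilon^2)}n^{O(1)}$ time (Theorems 3 and 4). Points may have weights and ranges may have costs. The algorithms use only the point–range incidences.

- For **unit squares**, there is no efficient PTAS with $k$ deletions, and hence no polynomial-time exact algorithm, unless $\mathsf{FPT}=\mathsf{W}[1]$ (Theorem 1). So the exponent in Theorem 4 has to grow as $\epsilon$ shrinks.

- For axis-aligned **rectangles of aspect ratio at most $\alpha$**, we expose $(1-\epsilon)m^*/\lceil\alpha\rceil$ points with $k$ deletions (Theorem 5). For constant $\alpha$, the bound in [10] is a bicriteria $O(\sqrt k)$-approximation.

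- We give a PTAS for choosing a prescribed number of pseudodisks that together cover the fewest points (Theorem 6).

Our scheme rounds a linear program. Suppose every point lies in at most $d\le k$ ranges. Then a separator theorem lets us cut any point set into pieces that share few ranges, and this rounds the program with $O(\sqrt{dk})$ extra deletions. Guessing $O(1/\epsilon^2)$ exposed points reduces a general instance to $d=O(\epsilon^2k)$. To avoid the extra deletions, we also guess a net of the optimal solution. We then show that giving up an $\epsilon$ fraction of its points frees an $\Omega(\epsilon)$ fraction of the remaining budget.

**Related Work.** Max-exposure is the geometric form of densest $k$-subhypergraph, whose minimization counterpart is the min-union problem [3]. Its parameterized complexity is studied in [17]. Ran et al. [18] give a PTAS for the minimization version with unit squares. Ran and Zhang [19] consider choosing $q$ unit squares that cover the fewest points, and find $q/(1+\epsilon)$ squares covering at most four times the optimum. We know of no earlier constant-factor approximation for max-exposure with general squares or disks.

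Our main scheme uses geometry only through the planar support theorem of Raman and Ray [16]. Such planar graphs are usually used to analyze local search for packing and covering [15, 16]. Our separator lemma is a weighted variant of the separator theorem for string graphs. That theorem was conjectured by Fox and Pach [7] and claimed by Lee [11]. Davies et al. [6] proved it after a flaw was found in Lee's argument. We prove the variant we need directly, following the outline of Lipton and Tarjan [12]. We also use Clarkson–Shor sampling [4], Frederickson's recursive divisions [8], threshold rounding as in Charikar's densest subgraph algorithm [2], and partial enumeration as in Sahni's knapsack scheme [20].

Section 2 proves the hardness result. Section 3 treats instances of small depth, and Section 4 builds the PTAS on it. Section 5 gives the applications.

## 2 Hardness of Max-Exposure with Unit Squares

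We reduce from the following problem, which we call *Grid-CSP*. Each vertex of the $h\times h$ grid is a variable with domain $[D]=\{1,\dots,D\}$, and each edge carries an arbitrary binary relation. We must decide whether all the relations can be satisfied.

Grid-CSP contains Marx's Grid Tiling problem [14]. It is therefore $\mathsf W[1]$-hard with parameter $h$, and under the Exponential Time Hypothesis (ETH) it has no $f(h)D^{o(h)}$-time algorithm [5, Theorem 14.28]. Throughout, $f$ denotes an arbitrary computable function.

### 2.1 Clusters and Links

For each $(u,v)\in\{0,\dots,2h-2\}^2$ with $u,v$ not both odd, create two *sites* $(2u,2v)$ and $(2u+1,2v+1)$. They form the *domino* $(u,v)$. Both sites have *slope* $\sigma=-1$ if $u$ and $v$ are even, and slope $\sigma=+1$ otherwise. Let $t=\Theta(h^2)$ be the number of sites.

Two sites are *adjacent* if they differ by $(\pm1,\pm1)$. The two sites of a domino are adjacent. Also, the site $(2u+1,2v+1)$ is adjacent to the first site of each of the dominoes $(u+1,v)$ and $(u,v+1)$ that exist, and in these pairs the slopes differ.

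Let $\xi=1/(100D)$. The *cluster* of a site $z$ consists of the positions
$$p_{z,i}=\tfrac34 z+\xi\,(i,\sigma_z i),\qquad i\in[D].$$
A unit square meets clusters in at most two consecutive rows and two consecutive columns. Every site has an even coordinate sum. Hence a unit square meets at most two clusters, and if it meets two, their sites are adjacent.

**Lemma 1.** *Every position lies in a unit square that contains no other position.*

*Proof.* For $e\in\{1,-1\}$, take the unit square that has a corner at $p_{z,i}$ and extends in direction $(e,-\sigma_ze)$. It contains no other position of the same cluster. The only other cluster it can meet is that of $z+(e,-\sigma_ze)$. It suffices to choose $e$ so that this lattice point belongs to a domino with both coordinates odd, since those dominoes were omitted.

Let $z$ belong to the domino $(u,v)$. If $u$ and $v$ are even, use the domino $(u-1,v-1)$ for the first site and $(u+1,v+1)$ for the second. Otherwise exactly one of $u,v$ is odd. The two choices of $e$ then lead to the dominoes $(u-1,v),(u,v-1)$ for the first site, and to $(u,v+1),(u+1,v)$ for the second. Each pair contains a domino with both coordinates odd. ∎

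We call the square in Lemma 1 *private*. Now let $z,z'$ be adjacent sites. A pair $(i,j)$ *hits* a square if the square contains $p_{z,i}$ or $p_{z',j}$. Write $F\equiv G$ if $F(i,j)-G(i,j)$ is an integer function of $i$ plus an integer function of $j$. A collection of unit squares, each meeting both clusters, is a *link with penalty $F$* if the number of its squares hit by $(i,j)$ is $\equiv F(i,j)$.

**Lemma 2.** *Let $z,z'$ be adjacent sites. Each of the following links can be built from at most $2D^2$ squares.*

1. *If the slopes differ, a link with any prescribed penalty $F:[D]^2\to\{0,1\}$.*
2. *If the slopes agree, a link with one of the penalties $|i-j|$ and $|i-(D+1-j)|$.*

*Proof.* Assume $z'=z+(1,\tau)$ with $\tau=\pm1$. For $s,s'\in[D]$, consider two types of unit square.

- The left side passes through $p_{z,s}$, and the top side (bottom if $\tau=-1$) passes through $p_{z',s'}$. This square contains exactly the $p_{z,i}$ with $i\ge s$ and the $p_{z',j}$ with $\tau\sigma_{z'}(j-s')\le0$.
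- The right side passes through $p_{z',s'}$, and the bottom side (top if $\tau=-1$) passes through $p_{z,s}$. This square contains exactly the $p_{z,i}$ with $\tau\sigma_z(i-s)\ge0$ and the $p_{z',j}$ with $j\le s'$.

Each type thus takes a prefix or a suffix of each cluster, and the two lengths can be chosen independently. Call a type *parallel* if it takes two prefixes or two suffixes, and *opposite* otherwise. The first type is parallel exactly when $\tau\sigma_{z'}=-1$, and the second exactly when $\tau\sigma_z=-1$.

For $2\le s,s'\le D$, let $g_{s,s'}(i,j)$ be the indicator of "$i\ge s$ and $j\ge s'$". Consider a square that cuts the two clusters just before the indices $s$ and $s'$. Let $\chi(i)$ and $\chi'(j)$ be its containment indicators. The indicator of hitting it is $\chi+\chi'-\chi\chi'\equiv-\chi\chi'$. This is $\equiv-g_{s,s'}$ for a parallel square and $\equiv g_{s,s'}$ for an opposite one.

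If the slopes differ, both kinds of square are available. Telescoping gives $F\equiv\sum_{s,s'\ge2}\Delta_{s,s'}\,g_{s,s'}$, where
$$\Delta_{s,s'}=F(s,s')-F(s-1,s')-F(s,s'-1)+F(s-1,s'-1)\in[-2,2].$$
We take $|\Delta_{s,s'}|$ copies of the square of the appropriate kind.

If the slopes agree and the types are parallel, we use $|i-j|\equiv-2\sum_{s\ge2}g_{s,s}$. If the types are opposite, reversing the index $j$ makes them parallel. ∎

### 2.2 Ruling Out Efficient Approximation Schemes

Call a choice of one position $p_{z,i_z}$ from each cluster a *transversal*. Link the two sites of every domino by Lemma 2(2). When that penalty is zero, either index determines the other, so the domino holds a single value from $[D]$.

The dominoes with both coordinates even represent the variables. Every other domino lies between two of them and represents a grid edge. Using Lemma 2(1), link it to its first neighbor with a penalty that vanishes exactly when their values agree. Link it to its second neighbor with a penalty that vanishes exactly when the relation of the edge holds. All penalties are nonnegative, and some transversal has total penalty zero if and only if the Grid-CSP instance is satisfiable.

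For one link, the number of squares hit minus the penalty is a function $G$ with $|G|\le 2D^2$ and $G(i,j)=G(i,1)+(G(1,j)-G(1,1))$. Each site is in at most three links. Hence the number of link squares hit by a transversal is
$$\text{total penalty}+\sum_z a_z(i_z),$$
where the $a_z$ are integer functions with $|a_z|\le B:=12D^2$.

It remains to force the exposed positions to form a transversal. Let $M=t2^t$, and give the sites the distinct weights $w_z=M+2^j$ for $j=0,\dots,t-1$. Put
$$W=\sum_z w_z=tM+2^t-1,\qquad \Lambda=tB+1,\qquad k=\Lambda W+tB.$$
At each position $p_{z,i}$, place $w_z$ points and $\Lambda w_z+B-a_z(i)$ copies of its private square.

The instance has size $2^{O(t)}D^{O(1)}$. Repeated points and squares can be made distinct. Translate each square by $\xi/2$ in both coordinates so that the positions on its boundary move into its interior, and then perturb the copies. No containment changes.

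**Lemma 3.** *Deleting $k$ squares exposes at most $W$ points. It can expose $W$ points if and only if the Grid-CSP instance is satisfiable.*

*Proof.* Exposing $W'$ points requires deleting at least $\Lambda W'$ private squares, and $\Lambda(W+1)>k$. This proves the first claim.

Suppose that exactly $W$ points are exposed, at $n_j$ positions of the site with weight $M+2^j$. Since $(t-1)(M+2^{t-1})<W<(t+1)M$, we have $\sum_j n_j=t$, and hence $\sum_j n_j2^j=2^t-1$. If some $n_j\ge2$, merging two equal terms would write $2^t-1$ as a sum of fewer than $t$ powers of two, which is impossible. So the exposed positions form a transversal.

Finally, the number of squares that must be deleted to expose a transversal is exactly $k$ plus its total penalty. ∎

For $\epsilon=1/(2W)$, a $(1-\epsilon)$-approximation decides the Grid-CSP instance. This $\epsilon$ depends only on $h$, and $\log(1/\epsilon)=\Theta(h^2)$. We obtain the following.

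**Theorem 1.** *Unless $\mathsf{FPT}=\mathsf W[1]$, max-exposure with unit squares has no $(1-\epsilon)$-approximation scheme with running time $f(\epsilon)(mn)^{O(1)}$, and in particular no polynomial-time exact algorithm. Under ETH, it has no such scheme with running time $f(\epsilon)(mn)^{o(\sqrt{\log(1/\epsilon)})}$.*

## 3 A Bicriteria Algorithm for Shallow Instances

From now on, each point has a rational weight $w(p)\ge0$ and each range has a rational cost $c(R)>0$. Both extend to sets by summation. For $Q\subseteq P$, let $\mathcal R(Q)$ be the family of ranges that meet $Q$, and define
$$\mathrm{cost}(Q)=c(\mathcal R(Q)),\qquad \mathrm{cost}(Q\mid X)=c(\mathcal R(Q)\setminus\mathcal R(X)).$$
The *depth* of a point $p$ is $\mathrm{cost}(\{p\})$. Exposing $Q$ means deleting $\mathcal R(Q)$, so the optimum is
$$\mathrm{opt}(k)=\max\{w(Q):\mathrm{cost}(Q)\le k\}.$$
Unit weights and costs give the original problem. We write $N$ for the bit length of the input, including the incidence matrix.

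### 3.1 Planar Supports

A range space *has planar supports* if, for every $Q\subseteq P$, there is a planar graph on $Q$ in which every nonempty set $R\cap Q$ induces a connected subgraph. This property survives the removal of points and ranges. It also survives the repetition of a point, since the copy can be attached as a leaf.

A family of closed Jordan regions is a family of *pseudodisks* if any two of the boundaries are disjoint or meet in exactly two crossings. Disks, and likewise axis-aligned squares, become pseudodisks after a slight generic enlargement that changes no containment.

We use three known results.

- **Raman and Ray [16].** Points and pseudodisks have planar supports. So does the dual range space, whose points are the pseudodisks and whose ranges are the sets of pseudodisks containing an input point. Both statements hold more generally for non-piercing regions.
- **Mader [13].** For every graph $\Gamma_0$ there is a constant $\kappa$ such that a graph on $\nu$ vertices containing no subdivision of $\Gamma_0$ has at most $\kappa\nu$ edges.
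- **Haussler and Welzl [9].** Let $0<\eta\le1/2$. In a range space of bounded VC-dimension, every weighted point set $Q$ contains an *$\eta$-net* of size $O(\eta^{-1}\log\eta^{-1})$. This is a set that meets every range $R$ with $w(R\cap Q)>\eta\,w(Q)$.

For the rest of this section and in Section 4, the range space has planar supports. Its VC-dimension is then at most four, because five shattered points would force $K_5$ as their support.

Fix a set $Q$ whose points have depth at most $d$, and let $K=\mathrm{cost}(Q)>0$. Let $H$ be the graph on $\mathcal R(Q)$ in which two ranges are adjacent if they share a point of $Q$. Let $\ell(R)$ be the total cost of $R$ and its neighbors in $H$.

**Lemma 4.** $\sum_{R\in\mathcal R(Q)}c(R)\ell(R)=O(dK)$.

*Proof.* For $\mathcal S\subseteq\mathcal R(Q)$, define a graph $\Gamma(\mathcal S)$ on $\mathcal S$. Two ranges are joined if some point of $Q$, the *witness* of the edge, lies in both and in no other range of $\mathcal S$.

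Suppose $\Gamma(\mathcal S)$ contains a subdivision of $K_{3,3}$ in which every edge is subdivided at least once. Choose one witness for each edge of this subdivision, and take a planar support on these points. The three witnesses at each branch vertex form a connected set, and these six sets are disjoint. Each subdividing vertex forces an edge between its two witnesses. The support thus has a $K_{3,3}$ minor, a contradiction. By Mader's theorem, $\Gamma(\mathcal S)$ has at most $\kappa|\mathcal S|$ edges, for an absolute constant $\kappa$.

Now put each $R$ in $\mathcal S$ independently with probability $c(R)/(2d)\le1/2$. For an edge $RR'$ of $H$, fix a point of $Q$ in $R\cap R'$. With probability at least $1/2$, no other range through this point is chosen. So $RR'$ is an edge of $\Gamma(\mathcal S)$ with probability at least $c(R)c(R')/(8d^2)$. Since $\mathbb E|\mathcal S|=K/(2d)$, we get
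$$\sum_{RR'\in E(H)}c(R)c(R')\le4\kappa dK.$$
Together with $\sum_R c(R)^2\le dK$, this proves the lemma. ∎

### 3.2 Dividing the Point Set

A planar graph has a balanced separator made of three root paths of any spanning tree [12, 21]. We need an analogue for paths of ranges, which may cross one another in the support. To *clear* a path in $H$ is to remove its vertices together with their neighbors.

**Lemma 5.** *Let $H'$ be a connected induced subgraph of $H$, with a root $R_0$. For every $R\in H'$, fix a path $\pi_R$ in $H'$ from $R_0$ to $R$. One can clear at most three of these paths so that every remaining component of $H'$ has cost at most $K/2$.*

*Proof.* Let $V$ be the set of points of $Q$ that lie in ranges of $H'$. For each $v\in V$, choose a range $R\in H'$ containing $v$, and put $\pi_v=\pi_R$. If $|V|\le3$, clearing these paths removes everything. Otherwise, extend a planar support on $V$ to a triangulation $T$ of the sphere.

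Fix $v_0\in R_0\cap V$. Each range is connected in $T$. Hence there is a walk $\omega_v$ in $T$ from $v_0$ to $v$ that uses only points in the ranges of $\pi_v$.

Call a component *heavy* if its cost exceeds $K/2$. There is never more than one heavy component. Suppose that clearing at most three paths always leaves one. For an edge $e=uv$ of $T$, let $C_e$ be the heavy component left by clearing $\pi_u$ and $\pi_v$. Let $V_e\subseteq V$ be the set of points in its ranges. Then $V_e$ is nonempty, connected in $T$, and disjoint from $\omega_u$ and $\omega_v$.

The edges used an odd number of times by the closed walk $\omega_u+e+\omega_v$ form a subgraph with all degrees even. So the faces of $T$ have a $\{0,1\}$-coloring $\chi_e$ that changes exactly across those edges. None of those edges touches $V_e$, so all faces incident to $V_e$ have the same color. Choose $\chi_e$ so that this color is $0$.

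Consider a face $\phi=uvx$, and the sum $\chi_{uv}+\chi_{vx}+\chi_{xu}$ modulo 2. Each walk occurs twice in the three closed walks, so the sum changes exactly across the three edges of $\phi$. It is therefore the indicator of $\phi$ or its complement.

The heavy component left by clearing $\pi_u,\pi_v,\pi_x$ is contained in each of $C_{uv},C_{vx},C_{xu}$. A point of $V$ in one of its ranges is not a corner of $\phi$, and the sum vanishes on the faces around that point. Hence the sum is the indicator of $\phi$.

Now add these identities over all faces. Each $\chi_e$ occurs twice, so the total is zero. But the indicators of all the faces add up to the constant $1$, a contradiction. ∎

**Lemma 6.** *There is an absolute constant $c_1$ such that, in polynomial time, we can partition $Q$ into $Q_1$ and $Q_2$ with*
$$\mathrm{cost}(Q_i)\le\tfrac23K+c_1\sqrt{dK}\quad(i=1,2),\qquad \mathrm{cost}(Q_1)+\mathrm{cost}(Q_2)\le K+c_1\sqrt{dK}.$$

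*Proof.* Let $L=\sqrt{dK}$. We first find a family $\mathcal Z$ of cost $O(L)$ such that every component of $H-\mathcal Z$ has cost at most $K/2$.

Put in $\mathcal Z$ all ranges with $\ell(R)>L$. By Lemma 4 they cost $O(L)$. We are done unless a component $H'$ of cost more than $K/2$ remains.

Choose a root of $H'$. Measure a path by the sum of $\ell$ over all its vertices. Let $\pi_R$ be a shortest path in $H'$ from the root to $R$, with length $\mathrm{dist}(R)$, and assign to $R$ the interval
$$I(R)=[\mathrm{dist}(R)-\ell(R),\ \mathrm{dist}(R)].$$
Adjacent ranges have intersecting intervals. The intervals along a shortest path have disjoint interiors.

Let $\tau^*$ be a cost-weighted median of $\mathrm{dist}$ on $H'$. By Lemma 4,
$$\int c(\{R\in H':\tau\in I(R)\})\,d\tau=\sum_{R\in H'}c(R)\ell(R)=O(L^2).$$
So there are $\tau_0\in[\tau^*-L,\tau^*]$ and $\tau_1\in[\tau^*,\tau^*+L]$ such that the ranges whose intervals contain $\tau_0$ or $\tau_1$ cost $O(L)$. We find these values by a sweep and add those ranges to $\mathcal Z$.

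Every other range of $H'$ is *low*, *middle* or *high*, according as its interval lies below $\tau_0$, between $\tau_0$ and $\tau_1$, or above $\tau_1$. No edge joins two different classes. The low class and the high class each cost at most $K/2$.

Find three paths as in Lemma 5 by trying all triples, and add to $\mathcal Z$ the middle ranges that are removed by clearing them. Now every component of $H-\mathcal Z$ has cost at most $K/2$.

To bound this last addition, take one of the paths, and consider its vertices that are equal or adjacent to a middle range. Their intervals meet $[\tau_0,\tau_1]$ and have length at most $L$, so they lie in $[\tau^*-2L,\tau^*+2L]$. Their $\ell$-values therefore sum to at most $4L$. By the definition of $\ell$, the three paths add at most $12L$ to $c(\mathcal Z)$.

Group the components of $H-\mathcal Z$ into two families $\mathcal S_1,\mathcal S_2$, each of cost at most $2K/3$. The ranges through a point of $Q$ form a clique of $H$, so they all lie in $\mathcal S_i\cup\mathcal Z$ for some $i$. Assign the point to $Q_i$. Only ranges of $\mathcal Z$ can meet both parts, and the bounds follow. ∎

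Let $\beta=(32c_1)^2$, where we take $c_1$ to be a positive integer.

**Lemma 7.** *Let the points of $Q$ have depth at most $d$, and let $r\ge\beta d>0$. In polynomial time we can partition $Q$ into sets $Q_i$ of cost at most $r$ such that*
$$\sum_i\mathrm{cost}(Q_i)\le\Bigl(1+\tfrac12\sqrt{\beta d/r}\Bigr)\mathrm{cost}(Q).$$

*Proof.* Apply Lemma 6 recursively to every part of cost $K>r$. Since $c_1\sqrt{d/K}\le1/32$, both children cost at most $3K/4$. In particular both are nonempty, so there are fewer than $|Q|$ splits.

The costs of the two children sum to at most $(1+c_1\sqrt{d/K})K$. By induction, the final total is at most $\mathrm{cost}(Q)$ times the largest product of these factors along a root-to-leaf path. The parts that are split along such a path have costs above $r$, and each cost is at most $3/4$ of the previous one. So the terms $c_1\sqrt{d/K}$ sum to at most
$$x:=8c_1\sqrt{d/r}=\tfrac14\sqrt{\beta d/r}\le\tfrac14.$$
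The product is at most $e^x\le1+2x$. ∎

### 3.3 Rounding the Linear Program

For a budget $b\ge0$, let $\mathrm{lp}(b)$ be the value of
$$\max\sum_pw(p)x_p\quad\text{subject to}\quad\sum_Rc(R)y_R\le b,\qquad x_p\le y_R\ \ (p\in R),\qquad x_p,y_R\in[0,1].$$
Clearly $\mathrm{lp}(b)\ge\mathrm{opt}(b)$.

Take an optimal solution and a uniformly random $\theta\in[0,1)$. The set $\{p:x_p>\theta\}$ has expected weight $\mathrm{lp}(b)$ and expected cost at most $b$. These threshold sets form a chain with at most $m+1$ members.

Among the distributions on this chain with expected cost at most $b$, take an extreme one of maximum expected weight. It is supported on at most two sets, because there are only two constraints besides nonnegativity. We thus obtain disjoint sets $A,F$ and a number $\lambda\in[0,1]$ such that
$$w(A)+\lambda w(F)\ge\mathrm{lp}(b),\tag{1}$$
and such that the quantity
$$\Phi=\mathrm{cost}(A)+\lambda\,\mathrm{cost}(F\mid A)$$
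is at most $b$. We think of $A$ as chosen and of $F$ as chosen fractionally. The algorithm shrinks $F$ until it is cheap enough to take whole.

> **Algorithm 1: Shallow-Round$(b,d)$**
>
> 1. Compute $A,F,\lambda$ as above. Set $r=r_0:=\max(b,\beta d)$.
> 2. While $r\ge\beta d$:
>    - (a) Partition $F$ into sets $F_i$ by Lemma 7 with parameter $r$, ignoring the ranges of $\mathcal R(A)$.
>    - (b) Minimize $\sum_i\lambda_i\,\mathrm{cost}(F_i\mid A)$ subject to $\sum_i\lambda_iw(F_i)\ge\lambda w(F)$ and $\lambda_i\in[0,1]$. Take an extreme solution, which has at most one fractional $\lambda_i$.
>    - (c) Add to $A$ the sets $F_i$ with $\lambda_i=1$. Replace $(F,\lambda)$ by the fractional pair $(F_i,\lambda_i)$, or by $(\emptyset,0)$ if there is none. Halve $r$.
> 3. Return $A\cup F$.

**Lemma 8.** *Suppose every point has depth at most $d$, where $d>0$. Then Shallow-Round runs in polynomial time and returns a set $Q$ with*
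$$w(Q)\ge\mathrm{lp}(b),\qquad\mathrm{cost}(Q)\le b+6\sqrt{\beta d\,\max(b,\beta d)}.$$

*Proof.* Every iteration preserves (1), which gives the weight bound.

At the start of an iteration, $\lambda\,\mathrm{cost}(F\mid A)\le2r$. For the first iteration this follows from $\Phi\le b$. For later ones it holds because $F$ is empty or is a piece of the previous partition.

Setting all $\lambda_i=\lambda$ is feasible in step (b). By Lemma 7 and the subadditivity of cost, the iteration therefore increases $\Phi$ by at most
$$\tfrac12\sqrt{\beta d/r}\cdot2r=\sqrt{\beta dr}.$$
These increases form a geometric series with sum less than $4\sqrt{\beta dr_0}$.

The last iteration has $r<2\beta d$. Taking all of $F$ in step 3 thus adds less than $2\beta d\le2\sqrt{\beta dr_0}$. The number of iterations is logarithmic in $r_0/d$. ∎

With unit costs we may discard the points of depth more than $k$. Lemma 8 then gives an additive guarantee for bounded ply.

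**Corollary 2.** *If every input point lies in at most $\rho$ pseudodisks, then in polynomial time we can expose at least $m^*$ points by deleting $k+O(\sqrt{\rho k})$ pseudodisks.*

## 4 A PTAS for Pseudodisk Ranges

We now remove the assumption on depth. We do this first with a slightly larger budget, and then with the exact budget. Throughout, $0<\epsilon\le1/2$ is rational and $Q^*$ is an optimal set of points.

### 4.1 Exposing the Optimal Weight

A deep point of $Q^*$ uses a large part of the budget. So after we guess a few such points and delete their ranges, all of $Q^*$ is shallow. Let $\delta=\epsilon^2/(36\beta)$. If $k=0$ we return the points that lie in no range, so assume $k>0$.

> **Algorithm 2: Guess-and-Round$(k,\epsilon)$**
>
> 1. For every $X\subseteq P$ with $|X|\le1/\delta$ and $\mathrm{cost}(X)\le k$:
>    - (a) Remove the ranges of $\mathcal R(X)$, and discard the points whose remaining depth exceeds $\delta k$.
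>    - (b) Run Shallow-Round$(k-\mathrm{cost}(X),\ \delta k)$ on what is left.
> 2. Return the heaviest set found.

**Theorem 3.** *For pseudodisks, and for every range space with planar supports, Guess-and-Round runs in $m^{O(1/\epsilon^2)}N^{O(1)}$ time. It exposes weight at least $\mathrm{opt}(k)$ by deleting ranges of total cost at most $(1+\epsilon)k$.*

*Proof.* Since $\beta\delta k\le k$, Lemma 8 shows that every set found has cost at most
$$\mathrm{cost}(X)+(k-\mathrm{cost}(X))+6\sqrt{\beta\delta}\,k=(1+\epsilon)k.$$

For the weight, start with $X=\emptyset$. While some $p\in Q^*$ has $\mathrm{cost}(\{p\}\mid X)>\delta k$, add it to $X$. We always have $\mathrm{cost}(X)\le k$, so this stops within $1/\delta$ steps. For the final $X$, no point of $Q^*$ is discarded, and $\mathrm{cost}(Q^*\mid X)\le k-\mathrm{cost}(X)$. By Lemma 8, this choice of $X$ yields weight at least $w(Q^*)$. ∎

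### 4.2 Freeing Part of the Budget

To stay within the budget, we cannot simply run Algorithm 2 with $k/(1+\epsilon)$, because every point of $Q^*$ might need the whole budget. The next lemma shows that some of the budget can be freed cheaply when no single range contains much of the weight.

For a fixed set $Q$ and a family $\mathcal S$ of ranges, let $\mu(\mathcal S)$ be the weight of the points of $Q$ that lie in some range of $\mathcal S$.

**Lemma 9.** *Suppose $w(R\cap Q)\le a$ for every $R\in\mathcal S$, and let $0<\gamma\le1/2$. Then there is a subfamily $\mathcal S'\subseteq\mathcal S$ with*
$$c(\mathcal S')\ge\gamma\,c(\mathcal S),\qquad\mu(\mathcal S')\le4\gamma\,\mu(\mathcal S)+\beta a/\gamma.$$

*Proof.* Let $K=c(\mathcal S)$, which we may assume is positive. Keep only the ranges of $\mathcal S$ and the points of $Q$ that they cover. Call a point *deep* if its depth exceeds $d=\gamma K/\beta$. We have
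$$\sum_pw(p)\,\mathrm{depth}(p)=\sum_{R\in\mathcal S}c(R)\,w(R\cap Q)\le aK,$$
so the deep points weigh at most $\beta a/\gamma$.

Partition the other points into pieces $Q_1,Q_2,\dots$ by Lemma 7 with $r=\beta d=\gamma K$. The costs of the pieces add up to at most the cost of their union plus $K/2$. Hence the ranges that meet two or more pieces cost at most $K/2$.

Let $\mathcal S_i$ be the family of ranges that meet $Q_i$ and no other piece. Let $\mathcal S_0$ be the family of ranges that meet no piece, and put $Q_0=\emptyset$. Together these families cost at least $K/2$. Every point covered by $\mathcal S_i$ is deep or lies in $Q_i$.

If $c(\mathcal S_0)\ge\gamma K$, take $\mathcal S'=\mathcal S_0$. Otherwise every $\mathcal S_i$ costs at most $\gamma K$. Sort the nonempty families by increasing ratio $w(Q_i)/c(\mathcal S_i)$, and let $\mathcal S'$ be the union of the shortest prefix of cost at least $\gamma K$.

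This prefix costs at most $2\gamma K$. Its ratio of weight to cost is at most the overall ratio, which is at most $\mu(\mathcal S)/(K/2)$. So its pieces weigh at most $4\gamma\,\mu(\mathcal S)$. Adding the deep points gives the claimed bound. ∎

### 4.3 A $(1-\epsilon)$-Approximation Algorithm

We make Lemma 9 applicable by guessing a net of $Q^*$. Choose a rational $\gamma=\Theta(\sqrt\epsilon)$ with $(16+3\beta)\gamma^2\le\epsilon$. Let $\nu$ be the Haussler–Welzl bound on the size of a $\gamma^3$-net, so that
$$\nu=O(\gamma^{-3}\log\gamma^{-1})=O(1/\epsilon^2).$$

> **Algorithm 3: Net-and-Round$(k,\epsilon)$**
>
> 1. For every $X\subseteq P$ with $|X|\le\nu$ and $\mathrm{cost}(X)\le k$:
>    - (a) Remove the ranges of $\mathcal R(X)$, and set $b=k-\mathrm{cost}(X)$.
>    - (b) Run Guess-and-Round$((1-\gamma^2)b,\ \gamma^2)$ on what is left.
> 2. Return the heaviest set found.

**Theorem 4.** *For pseudodisks, and for every range space with planar supports, Net-and-Round runs in $m^{O(1/\epsilon^2)}N^{O(1)}$ time. It exposes weight at least $(1-\epsilon)\,\mathrm{opt}(k)$ by deleting ranges of total cost at most $k$.*

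*Proof.* There are $m^{O(1/\epsilon^2)}$ choices of $X$. Each takes $m^{O(1/\gamma^4)}N^{O(1)}$ time, and $1/\gamma^4=O(1/\epsilon^2)$. By Theorem 3, every set found has cost at most
$$\mathrm{cost}(X)+(1+\gamma^2)(1-\gamma^2)b\le k.$$

Let $W=w(Q^*)$, and consider the iteration in which $X\subseteq Q^*$ is a $\gamma^3$-net of $Q^*$. Put $\mathcal S=\mathcal R(Q^*)\setminus\mathcal R(X)$. Then $c(\mathcal S)\le b$, and every range of $\mathcal S$ contains weight at most $a=\gamma^3W$ of $Q^*$.

Apply Lemma 9, with $Q=Q^*$, first to $\mathcal S$ and then to the resulting subfamily. This gives $\mathcal S''\subseteq\mathcal S$ with $c(\mathcal S'')\ge\gamma^2c(\mathcal S)$ and
$$\mu(\mathcal S'')\le4\gamma\,(4\gamma W+\beta\gamma^2W)+\beta\gamma^2W\le(16+3\beta)\gamma^2W\le\epsilon W.$$

Let $Q'$ consist of the points of $Q^*$ that lie in no range of $\mathcal S''$. Then $w(Q')\ge(1-\epsilon)W$ and
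$$\mathrm{cost}(Q'\mid X)\le(1-\gamma^2)\,c(\mathcal S)\le(1-\gamma^2)b.$$
So $Q'$ is feasible for the call in step (b). By Theorem 3, that call returns weight at least $w(Q')$. ∎

## 5 Extensions and Applications

### 5.1 Approximation for Fat Rectangles

Let the ranges be axis-aligned rectangles of arbitrary sizes and aspect ratio at most $\alpha$, and put $s=\lceil\alpha\rceil$. As in [10], we write each rectangle as a union of at most $s$ squares. We lay them side by side, with the last one flush with the far end, so no point lies in more than three squares of one rectangle. Only the at most $3mn$ squares that contain input points are needed.

Each square inherits the cost of its rectangle. Using the subscript $\square$ for the range space of these squares, we have
$$\mathrm{cost}(Q)\le\mathrm{cost}_\square(Q)\le s\,\mathrm{cost}(Q),\qquad\mathrm{depth}_\square(p)\le3\,\mathrm{depth}(p).$$

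**Theorem 5.** *Fix $\epsilon>0$. For axis-aligned rectangles of aspect ratio at most $\alpha$, each of the following can be achieved in polynomial time, with an exponent independent of $\alpha$:*

1. *exposed weight at least $\mathrm{opt}(k)$, at cost at most $(1+\epsilon)\lceil\alpha\rceil k$;*
2. *exposed weight at least $(1-\epsilon)\,\mathrm{opt}(k)/\lceil\alpha\rceil$, at cost at most $k$.*

*Proof.* For the first part, apply Theorem 3 to the squares with budget $sk$.

For the second part, let $\delta=\epsilon^2/(144\beta)$, $\eta=\epsilon\delta/6$ and $W=w(Q^*)$. Axis-aligned rectangles have VC-dimension four. So, by enumeration as in Algorithm 3, we may assume that we know an $\eta$-net $X\subseteq Q^*$ for the rectangles. Delete $\mathcal R(X)$, along with the squares of these rectangles, and put $b=k-\mathrm{cost}(X)$. If $b=0$, then $Q^*$ is already exposed.

Otherwise, discard all points whose remaining $\mathrm{depth}_\square$ exceeds $\delta b$. Since $\sum_{p\in Q^*}w(p)\,\mathrm{depth}_\square(p)\le3\eta Wb$, the discarded points of $Q^*$ weigh at most $\epsilon W/2$.

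Let $Q'$ be the rest of $Q^*$. It satisfies $\mathrm{cost}_\square(Q')\le sb$. Assign the value $(1-\epsilon/2)/s$ to the points of $Q'$ and to the squares that meet it, and zero to everything else. This shows that
$$\mathrm{lp}_\square\bigl((1-\epsilon/2)b\bigr)\ge(1-\epsilon/2)^2W/s\ge(1-\epsilon)W/s.$$
Lemma 8 attains this weight at cost at most $(1-\epsilon/2)b+6\sqrt{\beta\delta}\,b=b$. ∎

The hard instances in [10] can be drawn with aspect ratio $O(n)$. Under the dense versus random conjecture used there, the loss of some power of $\alpha$ in part 2 is therefore unavoidable.

### 5.2 Geometric Min-Union

Theorem 3 loses no weight, so it also applies when the number of points is prescribed and the cost is minimized.

**Theorem 6.** *Given points, pseudodisks and an integer $q$, each of the following problems has a PTAS:*

1. *delete the fewest pseudodisks so that at least $q$ points are exposed;*
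2. *choose $q$ pseudodisks whose union contains the fewest points.*

*Proof.* Both problems ask for a set $Q$ of $q$ elements that minimizes $\mathrm{cost}(Q)$ under unit costs. The first is posed in the primal range space and the second in the dual, and both spaces have planar supports.

Run Guess-and-Round for $k=0,1,2,\dots$ until it returns at least $q$ elements, and keep $q$ of them. By Theorem 3, this happens no later than at the optimal cost $k^*$. The resulting set has cost at most $(1+\epsilon)k^*$. ∎

The first part extends the unit-square scheme of [18]. The second improves the bicriteria bound of [19] even for unit squares.

## 6 Conclusion

We have shown that max-exposure has a PTAS for all pseudodisks, and that it has no efficient PTAS even for unit squares unless $\mathsf{FPT}=\mathsf W[1]$. Several questions remain.

- What is the best exponent? Our scheme has exponent $O(1/\epsilon^2)$, while Theorem 1 only excludes $o(\sqrt{\log(1/\epsilon)})$.
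- Is the unit-square case NP-hard? Our reduction is exponential in its parameter, so it does not show this.
- Is there an efficient scheme when $(1+\epsilon)k$ deletions are allowed?
- Does the PTAS extend to regions of bounded piercing degree, as the schemes for packing and covering do [1]?
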